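\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\kg}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cl}{\mathbf{c}}
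\newcommand{\mm}{\mathrm{m}}
\newcommand{\QS}{\mathrm{Q}^{\mathrm{spin}}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\wD}{\widehat{D}}
\newcommand{\wM}{\widehat{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{Index}

\begin{document}

\title{Equivariant Dirac operators and reduced spaces:\\
a short proof of the Paradan--Vergne theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

A compact group of symmetries of a Dirac operator acts on its index. According to the
principle ``quantization commutes with reduction'', the multiplicity of an irreducible
representation in this index should again be an index, computed on a quotient of a level
set of a moment map. Paradan and Vergne \cite{PV1} proved this for all compact \spinc\
manifolds, with no symplectic form and no positivity hypothesis. Two new phenomena appear
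in this generality. The index vanishes unless the generic stabilizer has the same
semi-simple part as a Levi subalgebra, and one multiplicity can be a sum over several
reduced spaces. We give a short, self-contained proof of their theorem, including both
phenomena and the case of singular levels.

\medskip

We first review earlier work. The principle is due to Guillemin--Sternberg \cite{GS} for
K\"ahler manifolds. The symplectic case was settled by Meinrenken \cite{Me} and
Meinrenken--Sjamaar \cite{MS}, and Tian--Zhang \cite{TZ} found an analytic proof. Circle
actions on \spinc\ manifolds were treated by Cannas da Silva--Karshon--Tolman \cite{CKT}.

For a general group, the proof in \cite{PV1} applies the non-abelian localization theorem
of the memoir \cite{PV3} to the product of the manifold with a coadjoint orbit. It needs
the $K$-theory of transversally elliptic symbols, with its fixed point, induction and
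product formulas, an inequality from \cite{PV2}, and a second localization argument for
singular levels. Hochs--Song \cite{HS} reach the same localized expression analytically,
for proper moment maps, and then conclude with the arguments of \cite{PV1}. Rodsphon
\cite{Ro} deduces the localization theorem from Kasparov's index theorem. We know of no
other approach.

None of these results is used here. Besides basic facts on elliptic operators and on
compact group actions, we need the Weyl character formula, the Lichnerowicz formula and
the spectrum of the harmonic oscillator.

\subsection{Description of the results}

Let $K$ be a compact connected Lie group acting on a compact, connected, oriented manifold
$M$ of even dimension, and let $\Sc$ be an equivariant \spinc\ bundle on $M$. An invariant
Hermitian connection on $\det(\Sc)$ defines a moment map $\Phi:M\to\kg^*\simeq\kg$. We
write the equivariant index of the Dirac operator as
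$$
\Qc_K(M,\Sc)=\sum_{\lambda\in\rho+\Lambda_{\geq0}}\mm_\lambda\,\pi_\lambda ,
$$
where $\pi_\lambda$ is the irreducible representation of highest weight $\lambda-\rho$.

Let $\kg_M$ be a generic infinitesimal stabilizer of the action. We say that $\mu\in\tg$
is {\em of type $M$} if $[\kg_\mu,\kg_\mu]$ is conjugate to $[\kg_M,\kg_M]$. Let $\rho_\mu$
be half the sum of the positive roots orthogonal to $\mu$. For dominant $\mu$, the orbit
$\Pc=K\mu$ is {\em admissible} if $\mu+\rho_\mu-\rho\in\Lambda$. It then has a \spinc\
bundle whose moment map is the inclusion, and whose index is denoted by $\QS_K(\Pc)$. If
moreover $\mu$ is of type $M$, the reduced space $M_\Pc=\Phi^{-1}(\Pc)/K$ has an index
$\QS(M_\Pc)\in\mathbb{Z}$. It is defined by moving $\mu$ to nearby regular values
(Section~\ref{sec:reduced}), and the theorems below hold for every sufficiently small such
move.

For $\lambda\in\rho+\Lambda_{\geq0}$, consider the finite set
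$$
\Ac_\lambda=\{\mu\in\tg\ \text{dominant and of type } M\ \vert\ \mu+\rho_\mu=\lambda\}.
$$

\begin{theo}[Paradan--Vergne]\label{theo:mult}
For every $\lambda\in\rho+\Lambda_{\geq0}$, we have
$$
\mm_\lambda=\sum_{\mu\in\Ac_\lambda}\QS(M_{K\mu}).
$$
\end{theo}

An admissible orbit $\Pc$ with $\QS_K(\Pc)=\pi_\lambda$ is called an {\em ancestor} of
$\pi_\lambda$. The theorem has the following intrinsic form.

\begin{theo}[Paradan--Vergne]\label{theo:QR}\leavevmode
\begin{itemize}
\item If $[\kg_M,\kg_M]$ is not conjugate to $[\kg_\xi,\kg_\xi]$ for any $\xi\in\kg^*$, then
$\Qc_K(M,\Sc)=0$.
\item Suppose that $[\kg_M,\kg_M]$ is conjugate to $[\hg_M,\hg_M]$, where $\hg_M$ is the
stabilizer of an element of $\kg^*$. Then
$$
\Qc_K(M,\Sc)=\sum_\Pc\QS(M_\Pc)\,\QS_K(\Pc),
$$
the sum being over the admissible orbits with stabilizer conjugate to $\hg_M$. The integer
$\mm_\lambda$ is the sum of the $\QS(M_\Pc)$ over those of these orbits that are ancestors
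of $\pi_\lambda$.
\end{itemize}
\end{theo}

Taking $\lambda=\rho$ gives the $K$-invariant part of the index.

\subsection{Strategy}

By Weyl's formula, $\mm_\lambda$ is the index of a twisted Dirac operator on the sections
invariant under a maximal torus $T$. We deform this operator by the $T$-equivariant map
$\Phi-\lambda$. The $\tg$-component of this map acts through the vector field that it
generates, and the $\kg/\tg$-component acts on the twisting module. There are then three
steps.
\begin{enumerate}
\item One integration by parts shows that only those zeros of the deformation matter at
which an explicit function $w$ is $\leq0$. Nothing has to be known about the geometry of
the zero set.
\item Completing a square shows that $w\geq0$, with equality only over $\Ac_\lambda$. This
already gives the vanishing theorem. After a small shift of the map, $w$ is positive
except on the regular levels that define $\QS(M_{K\mu})$.
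\item Near these levels the operator is the reduced Dirac operator plus a harmonic
oscillator. A $2\times2$ matrix of operators shows that this model has the same index.
\end{enumerate}

Most of the ingredients have been used before. The deformation by a vector field comes from
Witten \cite{Wi} and Tian--Zhang \cite{TZ}. Passing to $T$ by means of the Bott element of
$\kg/\tg$ is the method of Loizides--Song \cite{LS1,LS2} for loop group spaces, where it is
combined with such a deformation; see also \cite{Lo} for compact Hamiltonian manifolds and
\cite{Ma} for cohomology. The function $w$ is the function $d$ of \cite{PV1}, which
Hochs--Song \cite{HS} recovered from Tian--Zhang type estimates. Identity (\ref{eq:square})
is a form of the ``magical inequality'' of \cite{PV2}, and Lemma~\ref{lem:type} follows
\cite{PV1}. Step 3 is a relative index theorem in the sense of Gromov--Lawson \cite{GL},
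proved with a mass term as in Higson's note \cite{Hi}.

Our contribution is the elementary proof of Step 1, and an arrangement in which this one
estimate handles the vanishing theorem, the ancestors and the singular levels together. No
index has to be defined or computed at the zeros that do not contribute.

\subsection{Outline of the article}

$\bullet$ Section~\ref{sec:spinc} fixes conventions and defines the index of a reduced space.

$\bullet$ Section~\ref{sec:computing} contains Steps 1 and 2.

$\bullet$ Section~\ref{sec:QR} contains Step 3 and the proofs of the two theorems.

$\bullet$ Section~\ref{sec:examples} illustrates Step 2 for two small groups.

\begin{center}\bf Notations\end{center}

\begin{itemize}
\item An invariant inner product identifies $\kg^*$ with $\kg$. The weight lattice of $T$ is
$\Lambda\subset\tg$, and $e^X$ acts on $\C_\nu$ by $e^{i(\nu,X)}$. We fix a set $\Delta^+$ of
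positive roots, with half sum $\rho$ and dominant weights $\Lambda_{\geq0}$. For
$\mu\in\tg$, we put $\Delta_\mu^+=\Delta^+\cap\mu^\perp$.
\item We write $\kg=\tg\oplus\qg$, and regard $\qg$ as the complex $T$-module
$\bigoplus_{\alpha\in\Delta^+}\C_\alpha$. A bar denotes the opposite complex structure.
\item For $X\in\kg$, we put $X_M(m)=\frac{d}{dt}\vert_{t=0}\,e^{-tX}m$. The infinitesimal
action on sections is $\Lc(X)$. The infinitesimal stabilizers of $m$ are $\kg_m$ and $\tg_m$.
\item Exterior algebras are graded by parity, and all tensor products are graded. The index
of an odd self-adjoint operator is the graded dimension of its kernel.
\item The trace norm $\|L\|_1$ of an endomorphism $L$ of a Euclidean space is the sum of its
singular values. If $L$ is skew-symmetric, it is the sum of the moduli of its eigenvalues.
\end{itemize}

\section{Spin$^c$ bundles and reduced spaces}\label{sec:spinc}

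\subsection{Spin$^c$ bundles and moment maps}

A \spinc\ bundle for an oriented Euclidean bundle of rank $2\ell$ is a Hermitian bundle $\Sc$
of irreducible Clifford modules. The operators $\cl(u)$ are skew-adjoint, with
$\cl(u)^2=-|u|^2$, and $\Sc$ is graded by $i^\ell\cl(e_1)\cdots\cl(e_{2\ell})$ for an oriented
orthonormal frame $(e_k)$. For example, $\ext V$ is a \spinc\ bundle for a Hermitian bundle
$V$. Given \spinc\ bundles $\Sc$ for $V_1\oplus V_2$ and $\Sc_1$ for $V_1$, there is a unique
\spinc\ bundle $\Sc_2$ for $V_2$ with $\Sc\simeq\Sc_1\otimes\Sc_2$. A change of invariant
metric transports \spinc\ bundles and does not affect indices. See \cite{BGV} for these
facts.

The moment map is defined by the relation $\Lc(X)-\nabla_{X_M}=2i(\Phi,X)$ on
$\det(\Sc)=\hom_{\mathrm{Cl}}(\overline\Sc,\Sc)$. It is equivariant, and $d(\Phi,X)$ is a
multiple of the contraction of the curvature with $X_M$. Hence
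\begin{equation}\label{eq:crit}
X_M(m)=0\ \Longrightarrow\ d(\Phi,X)\vert_m=0 .
\end{equation}

For an endomorphism $L$ of $\T_mM$, put $\gamma(L)=\sum_k\cl(e_k)\cl(Le_k)$. Computing in an
orthonormal basis that diagonalizes $L^*L$, we get
\begin{equation}\label{eq:gamma}
\|\gamma(L)\|\leq\|L\|_1 .
\end{equation}
Suppose that $X_M(m)=0$, and let $A=\nabla X_M(m)$ be the Levi-Civita derivative. Then $A$ is
skew-symmetric, $X$ acts on $\T_mM$ by $-A$, and
\begin{equation}\label{eq:fibre}
X\ \text{acts on}\ \Sc_m\ \text{by}\ \ i(\Phi(m),X)-\tfrac14\gamma(A).
\end{equation}
Indeed $[\gamma(A),\cl(u)]=4\cl(Au)$, so the action of $X$ differs from $-\frac14\gamma(A)$ by a
scalar, and $X$ acts on $\det(\Sc)_m$ by twice this scalar.

\subsection{Slices}\label{sec:slices}

Let $\mu\in\tg$. Its stabilizer is connected, with Lie algebra $\hg=\kg_\mu$. Let
$\zg\subset\tg$ be the center of $\hg$. Write $\qg=\rg\oplus\pg$, where $\rg$ is the sum of the
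$\C_\alpha$ with $\alpha\in\Delta^+_\mu$. Thus $\hg=\tg\oplus\rg$ and $\kg=\hg\oplus\pg$.

Let $\Cc$ be the connected component of $\mu$ in the open subset
$\{\xi\in\hg\,\vert\,\kg_\xi\subset\hg\}$ of $\hg$. The {\em slice} at $\mu$ is
$Y=\Phi^{-1}(\Cc)$. Since $[\pg,\xi]=\pg$ for $\xi\in\Cc$, the equivariant map $\Phi$ is
transverse to $\Cc$. So $Y$ is a $K_\mu$-invariant submanifold, and
\begin{equation}\label{eq:slice}
\T M\vert_Y\simeq\T Y\oplus\pg .
\end{equation}
In other words, $(p,y)\mapsto e^py$ is a local diffeomorphism along $\{0\}\times Y$.

\begin{lem}\label{lem:type}
For a connected component $Y'$ of $Y$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is of type $M$;
\item[(b)] $[\hg,\hg]$ acts trivially on $Y'$;
\item[(c)] $\rho_\mu$ fixes a point $y\in Y'$ and acts trivially on $\T_yY$.
\end{itemize}
\end{lem}

\begin{proof}
For $y\in Y'$ we have $\kg_y\subset\kg_{\Phi(y)}\subset\hg$. By (\ref{eq:slice}) and the
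principal orbit theorem, $\kg_y$ is conjugate to $\kg_M$ for a dense set of $y\in Y'$. For
each such $y$, (a) holds if and only if the inclusion $[\kg_y,\kg_y]\subset[\hg,\hg]$ is an
equality, that is, if and only if $[\hg,\hg]\subset\kg_y$. So (a) and (b) are equivalent.

Clearly (b) implies (c). Conversely, a Killing field on a connected manifold is determined
by its $1$-jet at a point, so (c) implies that $\rho_\mu$ acts trivially on $Y'$. The elements
of $[\hg,\hg]$ that act trivially form an ideal, and $\rho_\mu$ has a non-zero component in
every simple factor. This gives (b).
\end{proof}

\subsection{The index of a reduced space}\label{sec:reduced}

We recall the definition given in \cite[Section 5]{PV1}. Let $\mu$ be dominant, admissible and
of type $M$. Let $Y_j$ be the finitely many components of $Y$ that meet the compact set
$\Phi^{-1}(\mu)$. Let $\tg_j\subset\tg$ be the subalgebra acting trivially on $Y_j$, and let
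$\ag_j$ be its orthogonal complement in $\tg$. By Lemma~\ref{lem:type}, we have
$\rho_\mu\in\tg_j$, $\ag_j\subset\zg$ and $\Phi(Y_j)\subset\zg$. By (\ref{eq:crit}),
$\Phi(Y_j)\subset\mu+\ag_j$.

Choose a small $\epsilon_j\in\ag_j$ such that $\xi_j=\mu+\epsilon_j$ is a regular value of
$\Phi:Y_j\to\mu+\ag_j$. Then $Z_j=Y_j\cap\Phi^{-1}(\xi_j)$ is a compact manifold, possibly
empty. By (\ref{eq:crit}), no non-zero element of $\ag_j$ fixes a point of $Z_j$. So $Z_j/T$
is an orbifold.

We drop the index $j$. Choose a $T$-invariant complement $\Hc$ to the orbit directions in
$\T Z$. There is an invariant splitting
\begin{equation}\label{eq:split}
\T M\vert_Z\simeq\Hc\oplus\ag_\C\oplus\pg ,
\end{equation}
in which $a+ib\in\ag_\C$ is the sum of $b_M$ and of a vector tangent to $Y$ whose image by
$d\Phi$ is $a$. It orients $\Hc$. With a metric adapted to this splitting, define a \spinc\
bundle $\Sc_Z$ for $\Hc$ by
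\begin{equation}\label{eq:SZ}
\Sc\vert_Z\otimes\C_{\rho-\rho_\mu-\mu}\simeq\Sc_Z\otimes\ext\ag_\C\otimes\ext\pg .
\end{equation}
Since $\det(\pg)=\C_{2\rho-2\rho_\mu}$, we have
$\det(\Sc_Z)=\det(\Sc)\vert_Z\otimes\C_{-2\mu}$. An element $X\in\tg_j$ acts trivially on
$\Hc$, so it acts on $\Sc_Z$ by a scalar, which is $i(\xi_j-\mu,X)=0$. Thus $\Sc_Z$ descends to
a \spinc\ bundle on $Z/T$.

Let $D_Z$ be an odd, symmetric, $T$-invariant first order operator on $\Sc_Z$ whose symbol is
Clifford multiplication by the restriction of a covector to $\Hc$. On invariant sections it
is a Dirac operator of the orbifold $Z/T$. We denote its index there by $\Qc(Z/T)$.

\begin{defi}\label{def:reduced}
$\QS(M_{K\mu})=\sum_j\Qc(Z_j/T)$.
\end{defi}

We do not assume that this number is independent of the $\epsilon_j$; see
Remark~\ref{rem:epsilon}.

\section{Computing the multiplicities}\label{sec:computing}

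From now on $\lambda\in\rho+\Lambda_{\geq0}$ is fixed.

\subsection{The deformed operator}

Weyl's formula says that the character of $\pi_\lambda$, multiplied by
$\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})$, is the alternating sum of the $e^{u\lambda-\rho}$ over
the elements $u$ of the Weyl group. So $\mm_\lambda$ is the coefficient of $e^{\lambda-\rho}$ in
$\Qc_K(M,\Sc)\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})$. Put
$$
E=\ext\overline\qg\otimes\C_{\rho-\lambda},\qquad \Ec=\Sc\otimes E .
$$
Then $\mm_\lambda$ is the index of the Dirac operator $D$ of $\Ec$ {\em on $T$-invariant
sections}. In what follows, ``invariant'' refers to $T$, and all operators act on invariant
sections. The metric and the Clifford connection defining $D$ need only be $T$-invariant.

Let $\cl'$ be the Clifford action of $\qg$ on $E$. On $\Ec$, it anticommutes with $\cl$. Let
$\Psi:M\to\kg$ be a $T$-equivariant map, with components $v:M\to\tg$ and $f:M\to\qg$. Let $V$
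be the vector field $V(m)=v(m)_M(m)$. For $t,\delta>0$, set
\begin{equation}\label{eq:Dt}
D_t=D-it\bigl(\cl(V)+\delta\,\cl'(f)\bigr).
\end{equation}
This operator is odd and self-adjoint, has compact resolvent, and has index $\mm_\lambda$. The
deformation term vanishes on the compact set
$$
\Zc_\Psi=\{V=0,\ f=0\}=\{m\in M\ \vert\ \Psi(m)\in\tg_m\}.
$$
Define a continuous function on $M\times\tg$ by
$$
w(m,\beta)=(\Phi(m)-\lambda,\beta)+\tfrac14\|\nabla\beta_M(m)\|_1
-\tfrac12\sum_{\alpha\in\Delta^+}|(\alpha,\beta)| ,
$$
and put $w_\Psi(m)=w(m,\Psi(m))$ for $m\in\Zc_\Psi$. If $\beta\in\tg_m$, the trace norm depends
only on the eigenvalues of $\beta$ on $\T_mM$. So $w_\Psi$ does not depend on the metric.

\subsection{A lower bound}

\begin{prop}\label{prop:bound}
Let $\chi$ be a smooth invariant real function on $M$, equal to $1$ in a neighborhood of
$\{m\in\Zc_\Psi\,\vert\,w_\Psi(m)\leq0\}$. There exist $\delta,c_0,C_0>0$ such that
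\begin{equation}\label{eq:bound}
\|D_ts\|^2+C_0\,t\,\|\chi s\|^2\geq c_0\,t\,\|s\|^2
\end{equation}
for all large $t$ and all smooth invariant sections $s$.
\end{prop}

\begin{proof}
Let $L=\nabla V\in\mathrm{End}(\T M)$. For $X\in\tg$, the operator
$\nu(X)=\Lc(X)-\nabla_{X_M}$ is a bundle endomorphism of $\Ec$, and $\nabla_V=-\nu(v)$ on
invariant sections. The anticommutator of $D$ and $\cl(V)$ is $\gamma(L)-2\nabla_V$. Hence
\begin{equation}\label{eq:Dt2}
D_t^2=D^2+t^2\bigl(|V|^2+\delta^2|f|^2\bigr)+t\,(R+\delta R'),
\end{equation}
where $R=-i\gamma(L)-2i\nu(v)$ and $R'=-i\sum_k\cl(e_k)\cl'(df(e_k))$ are bundle endomorphisms.
Let $h$ be the lowest eigenvalue of the Hermitian part of $R$. It is a continuous function.

\medskip\noindent{\em The term $R$.} We claim that
\begin{equation}\label{eq:h}
h\geq2w_\Psi-\|L\|_1\quad\text{on }\Zc_\Psi .
\end{equation}
Let $m\in\Zc_\Psi$, $\beta=v(m)$ and $A=\nabla\beta_M(m)$. At $m$ we have $L=A+L'$, where
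$L'u=(dv(u))_M(m)$. Since $v$ is invariant, $L'A=0$. Since $T$ is abelian, $AL'=0$. So $A$ and
$L'$ are the two blocks of $L$ in the orthogonal decomposition
$\T_mM=\mathrm{im}\,A\oplus\ker A$, and
$$
\|L-\tfrac12A\|_1=\|L\|_1-\tfrac12\|A\|_1 .
$$
At $m$, the endomorphism $\nu(\beta)$ is the action of $\beta$ on the fiber. If $\beta_E$ denotes
its action on $E$, then (\ref{eq:fibre}) gives
$$
R(m)=-i\gamma(L-\tfrac12A)+2(\Phi(m),\beta)-2i\beta_E .
$$
The weights of $E$ are $-\lambda+\frac12\sum_{\Delta^+}\pm\alpha$. So
$-i\beta_E\geq-(\lambda,\beta)-\frac12\sum_{\Delta^+}|(\alpha,\beta)|$, and (\ref{eq:h}) follows from
(\ref{eq:gamma}).

\medskip\noindent{\em The term $D^2$.} This term makes up for the loss $\|L\|_1$. By the
Lichnerowicz formula, $D^2-\nabla^*\nabla$ is a bundle endomorphism, so
$\|Ds\|^2\geq\|\nabla s\|^2-C_1\|s\|^2$ for some $C_1$. For any real vector field $W$, expanding
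$\|\nabla s+tW^\flat\otimes s\|^2\geq0$ and integrating by parts gives
\begin{equation}\label{eq:hardy}
\|\nabla s\|^2\geq\int_M\bigl(t\dv W-t^2|W|^2\bigr)|s|^2 .
\end{equation}
We take
$$
W=(\delta^2+L^*L)^{-1/2}L^*\,V .
$$
The endomorphism applied to $V$ is smooth and has norm $<1$, so $|W|<|V|$ wherever $V\neq0$. At
a zero of $V$, if $\ell_k$ are the singular values of $L$, we have
\begin{equation}\label{eq:div}
\dv W=\sum_k\frac{\ell_k^2}{\sqrt{\delta^2+\ell_k^2}}\geq\|L\|_1-\delta\dim M .
\end{equation}

\medskip\noindent{\em Conclusion.} Put $P=|V|^2-|W|^2+\delta^2|f|^2$ and
$g=h+\dv W-\delta\|R'\|_\infty$. By (\ref{eq:Dt2}) and (\ref{eq:hardy}),
$$
\|D_ts\|^2\geq\int_M\bigl(t^2P+tg-C_1\bigr)|s|^2 .
$$
The function $P$ is non-negative and vanishes exactly on $\Zc_\Psi$. By (\ref{eq:h}) and
(\ref{eq:div}), $g\geq2w_\Psi-\delta(\dim M+\|R'\|_\infty)$ on $\Zc_\Psi$.

Let $M'$ be the closure of $\{\chi\neq1\}$. As $w_\Psi>0$ on the compact set $\Zc_\Psi\cap M'$, we
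can fix $\delta$ so that $g>0$ on this set. By compactness, there is $c_0>0$ such that
$tP+g\geq2c_0$ on $M'$ for all large $t$. Outside $M'$, we have $\chi=1$ and $tP+g\geq\min g$.
So (\ref{eq:bound}) holds with $C_0=2c_0+\|g\|_\infty$.
\end{proof}

\subsection{The vanishing theorem}

Let $Y$ be the slice at some $\mu\in\tg$, let $m\in Y$ and let $\beta\in\tg_m$. By
(\ref{eq:slice}), the roots of $\pg$ cancel in $w$:
\begin{equation}\label{eq:wslice}
w(m,\beta)=(\Phi(m)-\lambda,\beta)-\tfrac12\sum_{\alpha\in\Delta^+_\mu}|(\alpha,\beta)|
+\tfrac14\|\nabla\beta_Y(m)\|_1 .
\end{equation}

\begin{prop}\label{prop:w}
Let $\Psi=\Phi-\lambda$. Then $w_\Psi\geq0$, and $w_\Psi(m)=0$ implies $\Phi(m)\in\Ac_\lambda$.
\end{prop}

\begin{proof}
Let $m\in\Zc_\Psi$. Then $\mu=\Phi(m)$ lies in $\tg$, and $\beta=\mu-\lambda$ lies in $\tg_m$. We use
the slice at $\mu$. For $\alpha\in\Delta_\mu^+$ we have $|(\alpha,\beta)|=(\alpha,\lambda)$, so the first
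two terms of (\ref{eq:wslice}) add up to $|\lambda-\mu|^2-(\rho_\mu,\lambda)$. As $\mu\perp\rho_\mu$,
completing the square gives
\begin{equation}\label{eq:square}
w_\Psi(m)=|\lambda-\mu-\rho_\mu|^2+(\rho_\mu,\lambda-\rho_\mu)+\tfrac14\|\nabla\beta_Y(m)\|_1 .
\end{equation}
If $\alpha$ is a simple root of $\Delta^+_\mu$, with coroot $\alpha^\vee$, then
\begin{equation}\label{eq:simple}
(\lambda,\alpha^\vee)\geq(\rho,\alpha^\vee)\geq1=(\rho_\mu,\alpha^\vee).
\end{equation}
So $\lambda-\rho_\mu$ is dominant for $\Delta_\mu^+$, and the three terms of (\ref{eq:square}) are
non-negative.

Suppose that they all vanish. Then $\lambda=\mu+\rho_\mu$, and $\beta=-\rho_\mu$ acts trivially on
$\T_mY$. By Lemma~\ref{lem:type}, $\mu$ is of type $M$. Moreover (\ref{eq:simple}) is now an
equality, so the simple roots of $\Delta^+_\mu$ are simple in $\Delta^+$. Any other simple root
$\alpha$ of $\Delta^+$ therefore satisfies $(\rho_\mu,\alpha)\leq0$, whence
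$(\mu,\alpha)\geq(\lambda,\alpha)>0$. So $\mu$ is dominant.
\end{proof}

\begin{coro}\label{coro:vanishing}
If $\Phi(M)\cap\Ac_\lambda=\emptyset$, then $\mm_\lambda=0$. In particular, $\Qc_K(M,\Sc)=0$ if no
element of $\tg$ is of type $M$.
\end{coro}

\begin{proof}
Proposition~\ref{prop:bound} applies with $\chi=0$, so $D_t$ is injective for large $t$.
\end{proof}

\subsection{Moving to regular levels}

We now let $j$ run over all the components $Y_j$ attached in Section~\ref{sec:reduced} to all
the points of $\Ac_\lambda$. Let $\mu_j$ be the point to which $Y_j$ is attached.

\begin{prop}\label{prop:shift}
If the $\epsilon_j$ are small enough, there is a $T$-equivariant map $\Psi$, equal to
$\Phi-\lambda-\epsilon_j$ near each $Z_j$, such that $w_\Psi>0$ on $\Zc_\Psi\setminus\bigcup_jZ_j$.
\end{prop}

\begin{proof}
The compact sets $Y_j\cap\Phi^{-1}(\mu_j)$ form a partition of $\Phi^{-1}(\Ac_\lambda)$. Choose
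invariant open neighborhoods $N_j$ of these sets in $M$, with disjoint closures, and so small
that $\overline{N_j}\cap\Phi^{-1}(\tg)\subset Y_j$. Choose invariant smooth functions $\theta_j$,
equal to $1$ on $N_j$ and to $0$ on the other $N_k$. Put
$$
\Psi=\Phi-\lambda-\sum_j\theta_j\,\epsilon_j .
$$
For small $\epsilon_j$, we have $Z_j\subset N_j$ by compactness. We also have $w_\Psi>0$ on
$\Zc_\Psi\setminus\bigcup N_j$. Otherwise, letting the $\epsilon_j$ tend to $0$, we would find in the
limit a point of $\Zc_{\Phi-\lambda}\setminus\bigcup N_j$ where $w_{\Phi-\lambda}\leq0$. This would
contradict Proposition~\ref{prop:w}.

Now let $m\in\Zc_\Psi\cap N_j$, and write $\mu=\mu_j$. Then $m\in Y_j$ and $\Psi(m)=b-\rho_\mu$,
where $b=\Phi(m)-\mu-\epsilon_j\in\ag_j$. Since $\rho_\mu$ acts trivially on $Y_j$, we have
$b_Y(m)=0$. Since $\ag_j\perp\Delta_\mu^+$, formula (\ref{eq:wslice}) gives
\begin{align*}
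w_\Psi(m)&=(b+\epsilon_j-\rho_\mu,\,b-\rho_\mu)-|\rho_\mu|^2+\tfrac14\|\nabla b_Y(m)\|_1\\
&=|b|^2+(\epsilon_j,b)+\tfrac14\|\nabla b_Y(m)\|_1 .
\end{align*}
A non-zero element of $\ag_j$ defines a non-zero Killing field on $Y_j$, whose $1$-jet vanishes
nowhere. By compactness there is $\kappa>0$, independent of $\epsilon_j$, such that
$$
|X_Y(y)|+\|\nabla X_Y(y)\|_1\geq\kappa|X|\qquad
\text{for } X\in\ag_j,\ y\in\overline{N_j}\cap\Phi^{-1}(\tg).
$$
If $|\epsilon_j|\leq\kappa/4$, we obtain $w_\Psi(m)\geq|b|^2$. This is positive unless $m\in Z_j$.
\end{proof}

\section{Multiplicities and reduced spaces}\label{sec:QR}

We fix the $\epsilon_j$ and the map $\Psi$ as in Proposition~\ref{prop:shift}.

\subsection{The model operator}\label{sec:model}

We work near one of the $Z_j$ and drop the index $j$. Let $F=\ag\oplus\pg$, and let
$\wM=Z\times F$ with the diagonal action of $T$.

\medskip\noindent{\em Coordinates.} Since $\xi$ is a regular value, $Z$ has an equivariant
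tubular neighborhood $(z,a)\mapsto y(z,a)$ in $Y$ with $\Phi(y(z,a))=\xi+a$. By
(\ref{eq:slice}), the map $(z,a,p)\mapsto e^p\,y(z,a)$ identifies a neighborhood of $Z$ in $\wM$
with a neighborhood of $Z$ in $M$. In these coordinates,
$$
\Psi=\mathrm{Ad}(e^p)(\xi+a)-\lambda-\epsilon
=a-\rho_\mu+[p,\xi]+O\bigl(|p|(|a|+|p|)\bigr).
$$
Let $\Psi_0=a+[p,\xi]$. Close to $Z$, every convex combination of $\Psi$ and $\Psi_0$ has a
non-zero $\qg$-component where $p\neq0$. Where $p=0$, it is congruent to $a$ modulo $\rho_\mu$, so
it fixes the point $(z,a,0)$ only if $a=0$. We can therefore glue $\Psi_0$ to $\Psi$ with an
invariant cut-off function, without changing $\Zc_\Psi$ or the values of $w_\Psi$ outside $Z$.
From now on, $\Psi=\Psi_0$ near $Z$.

\medskip\noindent{\em Metric and bundle.} Extend (\ref{eq:split}) to a splitting
$\T\wM\simeq\Hc\oplus\ag_\C\oplus\pg$. Here $\Hc$ is tangent to the factor $Z$, the space
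$\ag\oplus\pg$ is tangent to the factor $F$, and $ib\in i\ag$ is the vector field $b_{\wM}$. Give
$\wM$ the orthogonal sum metric. Its density is the product of the densities of $Z$ and $F$.
Choose the metric of $M$ equal to this one near $Z$.

As $\lambda=\mu+\rho_\mu$, relation (\ref{eq:SZ}) gives
$$
\Ec\vert_Z\simeq\Sc_Z\otimes\ext\overline\rg\otimes\mathbb{W},\qquad
\mathbb{W}=\ext\ag_\C\otimes\ext\pg\otimes\ext\overline\pg .
$$
Let $\widehat\Ec$ be the pull-back of this bundle to $\wM$. Near $Z$, the bundle $\Sc$ and the
pull-back of $\Sc\vert_Z$ are equivariant \spinc\ bundles. They differ by an equivariant line
bundle which is trivial on $Z$, hence near $Z$. So we may identify $\Ec$ with $\widehat\Ec$ near
$Z$, together with their gradings and the actions $\cl$ and $\cl'$.

Let $U$ be an invariant neighborhood of $Z$ on which all these identifications hold. We take
the $U_j$ disjoint. Let $\chi$ be an invariant function with compact support in $\bigcup U_j$,
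equal to $1$ near $\bigcup Z_j$. We fix $\delta$ as in Proposition~\ref{prop:bound} for this $\chi$.

\medskip\noindent{\em The operator.} Choose an orthonormal basis $(e_l)$ of $F$, made of a basis
of $\ag$ and of a pair $(e,ie)$ in each root plane $\C_\alpha\subset\pg$. Let $x_l$ be the
coordinates, and let $\cl_l=\cl(e_l)$. On $\C_\alpha$ we have $[p,\xi]=-i(\alpha,\xi)p$, with
$(\alpha,\xi)>0$. So on $U$,
$$
\cl(V)+\delta\,\cl'(f)=\sum_lr_l\,x_l\,\cl'_l,\qquad
(r_l,\cl'_l)=\begin{cases}(1,\ \cl(ie_l))&\text{if } e_l\in\ag,\\
(\delta(\alpha,\xi),\ \cl'(-ie_l))&\text{if } e_l\in\C_\alpha.\end{cases}
$$
The $\cl_l$ and $\cl'_l$ are anticommuting odd operators on $\mathbb{W}$, of square $-1$. Define
$$
\wD_t=D_Z+B_t,\qquad B_t=\sum_l\bigl(\cl_l\,\partial_l-it\,r_l\,x_l\,\cl'_l\bigr).
$$
On $U$, the operator $D$ has the same principal symbol as
$$
D_Z+\sum_l\cl_l\,\partial_l+\sum_{e_l\in\ag}\cl(ie_l)\,\Lc(e_l),
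$$
and the last sum vanishes on invariant sections. Therefore
\begin{equation}\label{eq:compare}
\text{on }U,\ \ D_t-\wD_t\ \text{ is a bundle endomorphism independent of } t.
\end{equation}

\begin{lem}\label{lem:model}
On invariant sections, $\wD_t$ is essentially self-adjoint, has compact resolvent, and has
index $\Qc(Z/T)$. It satisfies an estimate of the form (\ref{eq:bound}).
\end{lem}

\begin{proof}
The operators $\sigma_l=i\cl_l\cl'_l$ are commuting self-adjoint involutions of $\mathbb{W}$, and
$$
B_t^2=\sum_l\bigl(-\partial_l^2+t^2r_l^2x_l^2-t\,r_l\,\sigma_l\bigr).
$$
The operator $-\partial^2+t^2r^2x^2$ has simple eigenvalues $(2n+1)tr$, $n\geq0$, with rapidly
decreasing eigenfunctions. So $B_t^2$ has discrete spectrum, and its kernel is the product of
the Gaussian $\exp(-\frac t2\sum r_lx_l^2)$ with the space
$\mathbb{W}_0=\bigcap_l\ker(\sigma_l-1)$.

This space is a line, because $\dim\mathbb{W}=2^{\dim F}$ and $\cl_l$ changes the sign of
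$\sigma_l$ alone. For $e_l\in\ag$, the involution $\sigma_l$ is the grading of the factor
$\ext\C e_l$. For the basis $(e_1,e_2)$ of a root plane,
$\sigma_1\sigma_2=(i\cl_1\cl_2)(-i\cl'_1\cl'_2)$ is the grading of the factor
$\ext\C_\alpha\otimes\ext\overline{\C_\alpha}$. So $\mathbb{W}_0$ lies in the product of the even parts
of all these factors, and $T$ acts trivially on this product. Thus $\ker B_t$ is an even line
with trivial action.

On $Z$, the operator $D_Z^2-\sum_{e_l\in\ag}\Lc(e_l)^2$ is elliptic and commutes with $D_Z$. So
$D_Z^2$ has discrete spectrum on each weight space of $L^2(Z,\Sc_Z)$. Since $D_Z$ and $B_t$
anticommute, $\wD_t^2=D_Z^2+B_t^2$. The invariant sections therefore have an orthonormal basis of
smooth, rapidly decreasing eigenvectors of $\wD_t^2$, with eigenvalues tending to infinity.
Hence $\wD_t$ is essentially self-adjoint on compactly supported smooth sections, its resolvent
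is compact, and
$$
\ker\wD_t=\bigl[\ker D_Z\otimes\ext\overline\rg\bigr]^T .
$$
The element $\rho_\mu$ acts trivially on the sections of $\Sc_Z$, and it has no zero eigenvalue on
$\ext^k\overline\rg$ for $k>0$. So $\ker\wD_t=[\ker D_Z]^T$, whose graded dimension is $\Qc(Z/T)$.

Finally, $\wD_t^2\geq B_t^2\geq\sum_l(t^2r_l^2x_l^2-tr_l)$, and $\chi=1$ near $\{x=0\}$. This gives
(\ref{eq:bound}).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:mult}}\label{sec:excision}

Let $\wD_t$ now be the direct sum of the model operators of all the $Z_j$. We may assume that
$D_t$ and $\wD_t$ satisfy (\ref{eq:bound}) with the same constants. Multiplication by $\chi$ sends
sections over $M$ to sections over $\coprod\wM_j$, and conversely. On the direct sum of the two
Hilbert spaces of invariant sections, with the grading of the second one reversed, consider
the odd self-adjoint operator
$$
\mathbb{D}=\begin{pmatrix}D_t&\tau\chi\\ \tau\chi&-\wD_t\end{pmatrix},\qquad \tau=\sqrt{C_0t}.
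$$
It is a bounded perturbation of $D_t\oplus(-\wD_t)$, which has compact resolvent. So
$$
\ind\mathbb{D}=\ind D_t-\ind\wD_t=\mm_\lambda-\sum_j\Qc(Z_j/T).
$$
For smooth compactly supported invariant sections, we have
\begin{align*}
\|\mathbb{D}(s,\hat s)\|^2={}&\|D_ts\|^2+\tau^2\|\chi s\|^2+\|\wD_t\hat s\|^2+\tau^2\|\chi\hat s\|^2\\
&+2\tau\,\mathrm{Re}\,\bigl\langle s,(D_t\chi-\chi\wD_t)\hat s\bigr\rangle .
\end{align*}
By (\ref{eq:compare}), the operator $D_t\chi-\chi\wD_t$ is bounded and independent of $t$. So
(\ref{eq:bound}) gives
$$
\|\mathbb{D}(s,\hat s)\|^2\geq\bigl(c_0t-O(\sqrt t)\bigr)\bigl(\|s\|^2+\|\hat s\|^2\bigr).
$$
These sections form a core, so $\mathbb{D}$ is injective for large $t$, and its index is zero. We
conclude that
\begin{equation}\label{eq:final}
\mm_\lambda=\sum_j\Qc(Z_j/T)=\sum_{\mu\in\Ac_\lambda}\QS(M_{K\mu}).
\end{equation}
This proves Theorem~\ref{theo:mult}.\qed

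\begin{rem}\label{rem:epsilon}
The left hand side of (\ref{eq:final}) does not involve the $\epsilon_j$, and these can be varied
one at a time. So each term $\Qc(Z_j/T)$ is independent of the small regular shift
$\epsilon_j$. Thus $\QS(M_{K\mu})$ is well defined for every $\mu\in\Ac_\lambda$. We will see that the
other admissible orbits of type $M$ have $\QS_K(\Pc)=0$, so their coefficients play no role in
Theorem~\ref{theo:QR}.
\end{rem}

\begin{rem}
Suppose that a compact group $G$ acts on $M$ and $\Sc$, commutes with $K$, and preserves the
connection. It permutes the $Y_j$ attached to a given $\mu$. Take $\epsilon_j$ constant along
the orbits of this permutation, and make the other choices $G$-equivariantly. Then
$\mathbb{D}$ commutes with $G$, and (\ref{eq:final}) holds in the representation ring of $G$.
\end{rem}

\subsection{$[Q,R]=0$}

We now deduce Theorem~\ref{theo:QR}. Its first point is contained in
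Corollary~\ref{coro:vanishing}.

For the second point, we check that $\mu$ is of type $M$ if and only if $\kg_\mu$ is conjugate to
$\hg_M$. The center of $\kg_\mu$ contains $\mu$, so it is a maximal abelian subalgebra of the
centralizer of $[\kg_\mu,\kg_\mu]$. Such subalgebras are conjugate in this centralizer. Hence
$[\kg_\mu,\kg_\mu]$ determines $\kg_\mu$ up to conjugacy, which proves the claim.

It remains to compute $\QS_K(\Pc)$ for an admissible orbit $\Pc=K\mu$, with $\mu$ dominant. The
\spinc\ bundle of $\Pc$ is $K\times_{K_\mu}(\ext\pg\otimes\C_{\mu+\rho_\mu-\rho})$. We apply
Theorem~\ref{theo:mult} to the manifold $\Pc$ itself. The point $\mu$ is of type $\Pc$, and it is
the only dominant point in the image of the moment map. The corresponding $Z$ is the point
$\mu$, and by (\ref{eq:SZ}) the bundle $\Sc_Z$ is the trivial even line. Therefore
$$
\QS_K(K\mu)=\begin{cases}\pi_{\mu+\rho_\mu}&\text{if }\mu+\rho_\mu\in\rho+\Lambda_{\geq0},\\
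0&\text{otherwise.}\end{cases}
$$
So the ancestors of $\pi_\lambda$ with stabilizer conjugate to $\hg_M$ are exactly the orbits
$K\mu$ with $\mu\in\Ac_\lambda$. The second point of Theorem~\ref{theo:QR} now follows from
Theorem~\ref{theo:mult}.\qed

\section{Examples}\label{sec:examples}

\subsection{The group $SU(2)$}

Let $\lambda=n\rho$ with $n\geq1$, let $\Psi=\Phi-\lambda$, and let $m\in\Zc_\Psi$. If $\Phi(m)\neq0$,
then (\ref{eq:square}) gives $w_\Psi(m)\geq|\lambda-\Phi(m)|^2$. If $\Phi(m)=0$, it gives
$$
w_\Psi(m)=n(n-1)|\rho|^2+\tfrac14\|\nabla\lambda_M(m)\|_1 ,
$$
which vanishes only if $n=1$ and $K$ acts trivially on $M$. So for a non-trivial action, the
level $\Phi=0$ never contributes, however singular it may be.

\subsection{Two ancestors for $SU(3)$}

Let $\omega_1,\omega_2$ be the fundamental weights and $\alpha_1,\alpha_2$ the simple roots. Suppose
that $[\kg_M,\kg_M]$ is conjugate to the subalgebra $\mathfrak{su}(2)$ of a root, and take
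$\lambda=\rho$. The first term of (\ref{eq:square}) vanishes at two dominant points of type $M$,
namely $\rho-\frac12\alpha_2=\frac32\omega_1$ and $\rho-\frac12\alpha_1=\frac32\omega_2$. The
$K$-invariant part of the index is the sum of the indices of the two corresponding reduced
spaces. An example in which both indices equal $-1$ is given in \cite[Section 6]{PV1}.

\end{document}
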